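# A short proof of the Imamura–Sasamoto formula for the Schur process with a fixed final partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imamura and Sasamoto found a double contour integral for the correlation kernel of the Schur process ending at an arbitrary fixed partition. Their proof constructs the inverse of a semi-infinite non-Toeplitz matrix and then resums its entries. We give a one-page proof that instead compares the coefficients of two Laurent series. It uses only the Jacobi–Trudi identity and Cramer's rule.

## 1. The theorem

Let $T=4N$ and $0<\rho<1$. For $1\le t\le T$, let $a^{(t)}=(a^{(t)}_1,\dots,a^{(t)}_p)$ have entries in $[0,\rho]$. Let $a$ be the list of the $d=2Np$ variables with $t$ odd. Write $h_\ell=h_\ell(a)$ for the complete symmetric polynomials, which vanish for $\ell<0$. Recall the Jacobi–Trudi identity [M, I.5]:
$$s_{\lambda/\kappa}=\det[h_{\lambda_i-\kappa_l-i+l}]_{i,l}.$$

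Fix a partition $\mu=(\mu_1,\dots,\mu_n)$ with $s_\mu(a)\neq0$. This condition is implicit in [IS], whose formula divides by $s_\mu(a)$. Put $m_j=\mu_j-j+1$ for all $j\ge1$, so that $m_j=1-j$ for $j>n$.

The process gives a sequence of partitions $\varnothing=\lambda^{(0)},\lambda^{(1)},\dots,\lambda^{(T)}=\mu$ the weight
$$\prod_{t\text{ odd}}s_{\lambda^{(t)}/\lambda^{(t-1)}}(a^{(t)})\prod_{t\text{ even}}s_{\lambda^{(t-1)}/\lambda^{(t)}}(a^{(t)}).\tag{1}$$
We regard $\lambda^{(t)}_i-i+1$ as the position of the $i$th walker at time $t$. The one-step weight $\phi_{t-1,t}(x,y)$ is $h_{y-x}(a^{(t)})$ for odd $t$ and $h_{x-y}(a^{(t)})$ for even $t$. Let $\phi_{r,s}$ be the matrix product $\phi_{r,r+1}\cdots\phi_{s-1,s}$ if $r<s$, and $0$ otherwise. As in [IS], define
$$A_{ij}=\phi_{0,T}(1-i,m_j),\qquad
\tilde K(r,x;s,y)=\sum_{i,j\ge1}\phi_{r,T}(x,m_j)\,(A^{-1})_{ji}\,\phi_{0,s}(1-i,y).\tag{2}$$
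The correlation kernel is $K(r,x;s,y)=\tilde K(r,x;s,y)-\phi_{r,s}(x,y)$.

Set
$$f_t(z)=\begin{cases}\prod_{i=1}^p(1-a^{(t)}_i/z)^{-1},&t\text{ odd},\\[2pt] \prod_{i=1}^p(1-a^{(t)}_iz)^{-1},&t\text{ even},\end{cases}
\qquad
F_r(z)=\frac{\prod_{t>r,\ t\text{ even}}f_t(z)}{\prod_{t\le r,\ t\text{ odd}}f_t(z)}.$$
For $1\le j,k\le n$, set
$$P_j(z)=\sum_{0\le\ell<m_j}h_\ell\,z^{m_j-\ell},\qquad
\tilde\mu^{(j)}=(\mu_1+1,\dots,\mu_{j-1}+1,\mu_{j+1},\dots,\mu_n),\qquad
\nu^{(k)}=(1^{k-1}).$$

**Theorem 1** ([IS, Theorem 2.1]). *The matrix $A$ is invertible on $\ell^1$. For $0<r,s<T$, $x,y\in\mathbb Z$ and $\rho<R_2<R_1<1/\rho$,*
$$\begin{aligned}
\tilde K(r,x;s,y)={}&\frac1{(2\pi\mathrm i)^2}\oint_{|z|=R_1}\frac{dz}{z^{1+x}}\oint_{|w|=R_2}\frac{dw}{w^{1-y}}\,\frac{F_r(z)}{F_s(w)}\\
&\times\left(\frac z{z-w}+\frac1{s_\mu(a)}\sum_{j,k=1}^n(-1)^{j+k}P_j(z)\,w^{k-1}s_{\tilde\mu^{(j)}/\nu^{(k)}}(a)\right).
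\end{aligned}\tag{3}$$
*For $r<s$,*
$$\phi_{r,s}(x,y)=\frac1{2\pi\mathrm i}\oint_{|z|=1}\frac{dz}{z^{1+y-x}}\prod_{t=r+1}^sf_t(1/z).\tag{4}$$

The statement in [IS] is the case of even times $r=2u_1$, $s=2u_2$.

## 2. Earlier work and what is new

For $\mu=\varnothing$, the kernel is due to Okounkov and Reshetikhin [OR]. Other proofs of that case were given by Johansson [J], Borodin and Rains [BR], and Aggarwal [A].

For general $\mu$, the only proof I know is that of Imamura and Sasamoto [IS, Section 3 and Appendices A and B]. It has four stages:

1. Construct an approximate inverse $A'$ from vertex operators and a deformed projection.
2. Compute the entries of $A'A$.
3. Invert $A'A$ by cofactors, to obtain $A^{-1}=(A'A)^{-1}A'$.
4. Sum the double generating function of $A^{-1}$. This is the long cancellation argument of their Appendix B.

Determinants of Toeplitz matrices with modified rows and columns were studied by Bump and Diaconis [BD], by Tracy and Widom [TW2], and recently by Petrov [P].

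**What is new** is the proof in Section 3, which needs none of these four stages. The kernel involves $A^{-1}$ only through the solution $v$ of one linear system. We take as the unknown the Laurent series
$$\Big(\sum_\ell h_\ell z^{-\ell}\Big)\Big(\sum_jv_jz^{m_j}\Big).$$
The system prescribes its nonpositive powers, and an $n\times n$ Jacobi–Trudi matrix then determines its positive powers. These two parts of the series are exactly the two terms in the bracket of (3), so nothing has to cancel.

Two ingredients are borrowed. Dividing by a one-sided series is the classical Wiener–Hopf device, also used in [J], [TW2] and [IS]. The Jacobi–Trudi matrix and its cofactors appear in [IS].

Section 3 is the entire proof of Theorem 1. The rest of the paper consists of two complements. Section 4 justifies the use of infinitely many walkers in (2), which [IS] assert without proof. The appendix deduces their edge scaling limit.

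## 3. Proof of Theorem 1

We work with Laurent series whose coefficients are absolutely summable, and write $[z^x]$ for the coefficient of $z^x$. Put
$$H=1/F_T=\sum_{\ell\ge0}h_\ell z^{-\ell}.$$
Note that $F_0^{\pm1}$ are power series in $z$, while $H^{\pm1}$ are power series in $1/z$.

We have $\phi_{t-1,t}(x,y)=[z^{x-y}]f_t$ and $f_t=F_{t-1}/F_t$. Convolution multiplies generating functions, so
$$\phi_{r,s}(x,y)=[z^{x-y}]\,f_{r+1}\cdots f_s=[z^x]\,z^yF_r/F_s\qquad(r<s).\tag{5}$$
Replacing $z$ by $1/z$ gives (4).

**Step 1: rewrite the linear system.** For $v\in\ell^1$, put $W_v=H\sum_{j\ge1}v_jz^{m_j}$. By (5),
$$\sum_{j\ge1}\phi_{r,T}(x,m_j)\,v_j=[z^x]\,F_rW_v\qquad(0\le r<T).\tag{6}$$
In particular, $(Av)_i=[z^{1-i}]F_0W_v$.

Write $G\equiv G'$ if $G-G'$ contains only positive powers of $z$. Multiplication by $F_0^{\pm1}$ preserves this relation. Hence, for any series $G$,
$$(Av)_i=[z^{1-i}]F_0G\ \text{ for all }i\ge1\quad\Longleftrightarrow\quad W_v\equiv G.\tag{7}$$

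**Step 2: solve it.** For $1\le j,k\le n$, let
$$C_{kj}=[z^{1-k}]\,z^{m_j}H=h_{\mu_j-j+k}.$$
By Jacobi–Trudi, $\det C=s_\mu(a)\ne0$. The positive powers in $z^{m_j}H$ sum to $P_j$. Sorting the terms of $W_v$ by degree therefore gives
$$W_v=\sum_{j=1}^nv_jP_j(z)+\sum_{k=1}^n\Big(\sum_{j=1}^nC_{kj}v_j\Big)z^{1-k}+U,$$
where $U$ contains only the powers $z^{-n},z^{-n-1},\dots$.

The tail $\sum_{j>n}v_jz^{1-j}$ is an arbitrary series in these powers, and multiplication by $H$ is a bijection on such series. So for fixed $v_1,\dots,v_n$, every such $U$ arises from exactly one tail.

Put $g_k=[z^{1-k}]G$. The condition $W_v\equiv G$ says that
$$\sum_{j=1}^nC_{kj}v_j=g_k\quad(k\le n),\qquad U=\sum_{k>n}g_kz^{1-k}.$$
It thus has exactly one solution $v\in\ell^1$, and for this solution
$$W_v=\sum_{k\ge1}g_kz^{1-k}+\sum_{j,k=1}^nP_j(z)\,(C^{-1})_{jk}\,g_k.\tag{8}$$
Every $\ell^1$ sequence has the form $([z^{1-i}]F_0G)_{i\ge1}$. By (7), the bounded operator $A$ is therefore bijective on $\ell^1$. Its inverse is then bounded, and the sum in (2) converges absolutely.

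**Step 3: read off the kernel.** Take $G=z^y/F_s$. By (5) and (7), the solution satisfies $(Av)_i=\phi_{0,s}(1-i,y)$. So (2) and (6) give
$$\tilde K(r,x;s,y)=[z^x]\,F_rW_v.$$
Cauchy's formula gives
$$g_k=\frac1{2\pi\mathrm i}\oint_{|w|=R_2}\frac{dw}{w^{1-y}}\,\frac{w^{k-1}}{F_s(w)}$$
for every $R_2\in(\rho,1/\rho)$. In particular, (8) converges for $|z|>\rho$. Insert this integral into (8), use $\sum_{k\ge1}(w/z)^{k-1}=z/(z-w)$, and extract $[z^x]$ on the circle $|z|=R_1$. The result is (3), with the bracket written as
$$\frac z{z-w}+\sum_{j,k=1}^nP_j(z)\,(C^{-1})_{jk}\,w^{k-1}.$$

Finally, deleting row $k$ and column $j$ of $C$ leaves the matrix with $(l,i)$ entry $h_{\tilde\mu^{(j)}_i-\nu^{(k)}_l-i+l}$. Cramer's rule and Jacobi–Trudi give
$$(C^{-1})_{jk}=(-1)^{j+k}\,s_{\tilde\mu^{(j)}/\nu^{(k)}}(a)\big/s_\mu(a).$$
This proves (3). ∎

**Remark.** The finiteness of $p$ was not used. The proof applies verbatim to $p=\infty$ with summable parameters, which gives the extension to convergent products mentioned after Theorem 2.1 of [IS].

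## 4. Complement: infinitely many walkers

Formula (2) is the Eynard–Mehta formula [EM, J] with the number of walkers set to infinity. We show that for finite $p$ this requires no limiting argument. Let $A_M$, $\tilde K_M$ and $K_M$ be defined as in Section 1, but with $1\le i,j\le M$.

**Proposition 2.** *The weights (1) have a finite positive sum. Under the resulting probability measure, let $\mathfrak S=\{(t,\lambda^{(t)}_i-i+1):0<t<T,\ i\ge1\}$. For every finite $X\subset\{1,\dots,T-1\}\times\mathbb Z$,*
$$\mathbb P(X\subset\mathfrak S)=\det K|_{X\times X}.$$
*Moreover, $K_M=K$ on $X\times X$ for all large $M$.*

*Proof.* Take $M\ge2d$ ordered walkers on $\mathbb Z$, going from $(1-i)_{i\le M}$ to $(m_i)_{i\le M}$, with weight
$$\prod_{t=1}^T\det\big[\phi_{t-1,t}(x^{(t-1)}_i,x^{(t)}_j)\big]_{i,j\le M}.$$
By Cauchy–Binet, the total weight is $\det A_M$. All sums converge absolutely, since each $\phi_{t-1,t}$ is nonnegative with constant finite row sums.

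*(a) The top walkers have law (1).* Write $x_i=\lambda_i-i+1$, where $\lambda$ is now a weakly decreasing integer vector. By Jacobi–Trudi and translation invariance, each nonzero determinant is the generating function of semistandard tableaux in $p$ letters on a diagram $\{(i,c):\kappa_i<c\le\lambda_i\}$. Here $\kappa\le\lambda$ are the vectors at the two ends of the step.

Columns $1$ and $0$ of this diagram contain at most $p$ boxes each. So an up step creates at most $p$ positive entries, and a down step creates at most $p$ negative entries. At all times, therefore,
$$\lambda_i\le0\quad(i>d),\qquad\lambda_i\ge0\quad(i\le M-d).$$
Each diagram thus splits into a part in rows $\le d$ and columns $\ge1$, and a part in rows $>d$ and columns $\le0$. The two parts share no row or column, so the weight factors.

The first factor is (1), evaluated on the first $d$ entries. These entries range over all sequences of nonzero weight in (1), since such sequences have at most $d$ rows by the same column count. The second factor depends only on the remaining, nonpositive entries, which vary independently of the first $d$.

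The first factor sums to at least $s_\mu(a)>0$, the contribution of sequences in which no box is removed. The second sums to at least $1$. Hence $\det A_M>0$, the sum of (1) is finite, and the first $d$ entries have law (1). By the displayed inequalities, the $M$-walker configuration agrees with $\mathfrak S$ on all sites $x>d-M$. (A similar separation of top and bottom paths appears in [BeD].)

*(b) The kernel stabilizes.* In Step 3, the series $W_v-z^y/F_s$ contains only positive powers. Both $F_T$ and $F_T/F_s$ are Laurent polynomials. So $\sum_jv_jz^{m_j}=F_TW_v$ has only finitely many negative powers, and $v$ has finite support.

For large $M$, the same vector therefore solves the truncated system $(A_Mv)_i=\phi_{0,s}(1-i,y)$, $i\le M$. Thus $K_M(r,x;s,y)=K(r,x;s,y)$.

*(c) The $M$ walkers are determinantal with kernel $K_M$.* This is the Eynard–Mehta theorem. We recall the argument of [TW1, J].

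Let $\gamma$ be a function supported on $X$, viewed also as a diagonal matrix. Let $\phi$ be the $X\times X$ matrix with entries $\phi_{r,s}(x,y)$. Let $\Lambda$ be the $M\times X$ matrix with entries $\phi_{0,s}(1-i,y)$, and $\Psi$ the $X\times M$ matrix with entries $\phi_{r,T}(x,m_j)$. The matrix $\gamma\phi$ is nilpotent.

Inserting a factor $1+\gamma$ at every occupied site replaces $A_M$ in the Cauchy–Binet formula by $A_M+\Lambda(\gamma+\gamma\phi\gamma+\cdots)\Psi$. Hence
$$\begin{aligned}
\mathbb E\prod_{\text{occupied sites}}(1+\gamma)&=\det\big(1+A_M^{-1}\Lambda(1-\gamma\phi)^{-1}\gamma\Psi\big)\\
&=\det\big(1+(1-\gamma\phi)^{-1}\gamma\tilde K_M\big)=\det(1+\gamma K_M).
\end{aligned}$$
Compare the coefficients of $\prod_{\xi\in X}\gamma(\xi)$, and apply (a) and (b) with $M$ large. ∎

## Appendix. The edge scaling limit

For completeness, we deduce [IS, Theorem 2.2] from Theorem 1 by the standard saddle point method.

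Let $p=1$, let all parameters equal $\alpha\in(0,1)$, and let $\mu=(m)$. The function $\psi(\theta)=\log\frac{1-\alpha}{1-\alpha e^\theta}$ has first three derivatives at $0$ equal to
$$\psi_1=\frac\alpha{1-\alpha},\qquad\psi_2=\frac\alpha{(1-\alpha)^2},\qquad\psi_3=\frac{\alpha(1+\alpha)}{(1-\alpha)^3}.$$
Put $L=(N\psi_3)^{1/3}$, which is $DN^{1/3}$ in the notation of [IS]. Their scaling, rounded to integers, satisfies
$$u_i=N+\frac{\tau_iL^2}{\psi_2}+O(1),\quad x_i=2N\psi_1+(\xi_i-\tau_i^2)L+O(1),\quad m=2N\psi_1+\frac{2N\psi_2\,\omega}L+O(1),$$
with $u_1=u_2$ if $\tau_1=\tau_2$. Define
$$S_i(\zeta)=\frac{\zeta^3}3-\tau_i\zeta^2+(\tau_i^2-\xi_i)\zeta,\qquad Q=e^{S_1(\tau_1)-S_2(\tau_2)},\qquad\sigma=\tau_1+\omega,$$
$$I(\lambda)=e^{-\lambda(\tau_1-\tau_2)}\operatorname{Ai}(\xi_1+\lambda)\operatorname{Ai}(\xi_2+\lambda).$$
The extended Airy kernel is $\mathcal K_2=\int_0^\infty I-\mathbf 1_{\tau_1<\tau_2}\int_{\mathbb R}I$.

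**Theorem 3** ([IS, Theorem 2.2]). *As $N\to\infty$,*
$$\frac{L\,K(2u_1,x_1;2u_2,x_2)}{(1-\alpha)^{2(u_1-u_2)}\,Q}\longrightarrow
\mathcal K_2+\operatorname{Ai}(\xi_2)\Big(e^{-\sigma^3/3+\xi_1\sigma}-\int_0^\infty e^{-\sigma\lambda}\operatorname{Ai}(\xi_1+\lambda)\,d\lambda\Big).$$

For $\sigma\le0$, the last bracket is written in [IS] as $\int_0^\infty e^{\sigma\lambda}\operatorname{Ai}(\xi_1-\lambda)\,d\lambda$. The two forms agree by the classical identity $\int_{\mathbb R}e^{ty}\operatorname{Ai}(y)\,dy=e^{t^3/3}$ for $t\ge0$, where the integral is improper at $t=0$.

*Proof.* Below, $B$ and $\varepsilon$ denote positive constants, and $N$ is large.

*Bounds.* Put $z=e^{\zeta/L}$, $w=e^{\zeta'/L}$ and $E_i(\zeta)=z^{-x_i}F_{2u_i}(z)/F_{2u_i}(1)$. By Taylor's formula,
$$\log E_i(\zeta)=(2N-u_i)\psi(\zeta/L)-u_i\psi(-\zeta/L)-x_i\zeta/L\longrightarrow S_i(\zeta)$$
locally uniformly. For $|\eta|\le\pi L$, put $\delta=2-2\cos(\eta/L)$, so that $4\eta^2/\pi^2\le L^2\delta\le\eta^2$. For small real $\theta$,
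$$\operatorname{Re}\psi(\theta+\mathrm i\eta/L)=\psi(\theta)-\tfrac12\log\big(1+\delta\psi''(\theta)\big).\tag{9}$$
Hence, uniformly in $\eta$ and in bounded real $c$,
$$\log\left|\frac{E_i(c+\mathrm i\eta)}{E_i(c)}\right|=L^2\delta\left(\tau_i\frac{\log(1+\psi_2\delta)}{\psi_2\delta}-\frac c{1+\psi_2\delta}+o(1)\right).\tag{10}$$
Since $\delta\le4$, we can fix $c>1+|\omega|+|\tau_1|+|\tau_2|$ so large that $|E_1(c+\mathrm i\eta)|$ and $|E_2(-c+\mathrm i\eta)|^{-1}$ are both at most $Be^{-\eta^2}$.

On the contours $\operatorname{Re}\zeta=c$ and $\operatorname{Re}\zeta'=-c$, with imaginary parts in $[-\pi L,\pi L]$, formula (3) becomes
$$\frac{L\tilde K}{(1-\alpha)^{2(u_1-u_2)}}=\iint\frac{d\zeta\,d\zeta'}{(2\pi\mathrm i)^2}\,\frac{E_1(\zeta)}{E_2(\zeta')}\cdot\frac1L\left(\frac z{z-w}-\sum_{j\ge0}\frac{h_{m+j}}{h_m}z^{-j}+\frac{z^mH(z)}{h_m}\right).\tag{11}$$
We will use the Airy integrals
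$$\begin{aligned}
\int e^{S_1(\zeta)-\lambda\zeta}\frac{d\zeta}{2\pi\mathrm i}&=e^{S_1(\tau_1)-\lambda\tau_1}\operatorname{Ai}(\xi_1+\lambda),\\
\int e^{-S_2(\zeta')+\lambda\zeta'}\frac{d\zeta'}{2\pi\mathrm i}&=e^{-S_2(\tau_2)+\lambda\tau_2}\operatorname{Ai}(\xi_2+\lambda),
\end{aligned}\tag{12}$$
taken upward along vertical lines with $\operatorname{Re}\zeta>\tau_1$ and $\operatorname{Re}\zeta'<\tau_2$.

*The first two terms of (11).* Here $h_k=\binom{2N+k-1}k\alpha^k$. The ratio $h_{k+1}/h_k=\alpha(2N+k)/(k+1)$ decreases in $k$, and equals $1-\omega/L+O(L^{-2})$ for $k=m+O(L)$. So $h_{m+j}/h_m\le e^{(1-\omega)j/L}$ for all $j\ge0$, and $h_{m+j}/h_m\to e^{-\omega\lambda}$ when $j/L\to\lambda$.

After division by $L$, the first two terms therefore converge boundedly to
$$\int_0^\infty\big(e^{-\lambda(\zeta-\zeta')}-e^{-\lambda(\zeta+\omega)}\big)\,d\lambda.$$
By dominated convergence and (12), their contribution tends to
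$$Q\int_0^\infty I(\lambda)\,d\lambda-Q\operatorname{Ai}(\xi_2)\int_0^\infty e^{-\sigma\lambda}\operatorname{Ai}(\xi_1+\lambda)\,d\lambda.$$

*The third term of (11).* The double integral factors, and the $\zeta'$ integral tends to $e^{-S_2(\tau_2)}\operatorname{Ai}(\xi_2)$. The other factor is the integral of $E_1$ against the complex measure
$$d\chi=\frac{z^mH(z)}{h_m}\,\frac{dz}{2\pi\mathrm iz},$$
which has total mass $1$.

Move its contour to $z=Re^{\mathrm it/\sqrt N}$, $|t|\le\pi\sqrt N$, where $R=\alpha(2N+m)/m$. Then $L\log R\to-\omega$. Stirling's formula gives $R^mH(R)/h_m=O(\sqrt N)$, so (9) gives $|d\chi|\le Be^{-\varepsilon t^2}dt$.

Since $L^2=o(N)$, we have $E_1\to e^{S_1(-\omega)}$ for fixed $t$. Also $|E_1|\le Be^{Bt^2L^2/N}$ by (10). Dominated convergence gives $\int(E_1-e^{S_1(-\omega)})\,d\chi\to0$. So the contribution of this term tends to
$$e^{S_1(-\omega)-S_2(\tau_2)}\operatorname{Ai}(\xi_2)=Q\,e^{-\sigma^3/3+\xi_1\sigma}\operatorname{Ai}(\xi_2).$$

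*The term $\phi$.* It vanishes unless $\tau_1<\tau_2$. In that case (10) gives $|E_1(\mathrm i\eta)/E_2(\mathrm i\eta)|\le e^{-\varepsilon\eta^2}$. By (5) and dominated convergence,
$$\frac{L\,\phi_{2u_1,2u_2}(x_1,x_2)}{(1-\alpha)^{2(u_1-u_2)}}\longrightarrow\int_{\mathrm i\mathbb R}e^{S_1(\zeta)-S_2(\zeta)}\frac{d\zeta}{2\pi\mathrm i}.$$
Shift this Gaussian integral to a line with $\tau_1<\operatorname{Re}\zeta<\tau_2$. By Parseval's identity and (12), it equals $Q\int_{\mathbb R}I$. Subtracting it from the limit of (11) proves the theorem. ∎

## References

[A] A. Aggarwal, Correlation functions of the Schur process through Macdonald difference operators, *J. Combin. Theory Ser. A* 131 (2015); arXiv:1401.6979.

[BeD] T. Berggren and M. Duits, Correlation functions for determinantal processes defined by infinite block Toeplitz minors, *Adv. Math.* 356 (2019).

[BR] A. Borodin and E. M. Rains, Eynard–Mehta theorem, Schur process, and their Pfaffian analogs, *J. Stat. Phys.* 121 (2005); arXiv:math-ph/0409059.

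[BD] D. Bump and P. Diaconis, Toeplitz minors, *J. Combin. Theory Ser. A* 97 (2002).

[EM] B. Eynard and M. L. Mehta, Matrices coupled in a chain. I. Eigenvalue correlations, *J. Phys. A* 31 (1998).

[IS] T. Imamura and T. Sasamoto, Correlation function of the Schur process with a fixed final partition, *J. Math. Phys.* 49 (2008); arXiv:0804.4106.

[J] K. Johansson, Discrete polynuclear growth and determinantal processes, *Comm. Math. Phys.* 242 (2003); arXiv:math/0206208.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[OR] A. Okounkov and N. Reshetikhin, Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram, *J. Amer. Math. Soc.* 16 (2003); arXiv:math/0107056.

[P] L. Petrov, A Borodin–Okounkov–Geronimo–Case identity for tilted Toeplitz minors, arXiv:2605.24976 (2026).

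[TW1] C. A. Tracy and H. Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, *J. Stat. Phys.* 92 (1998).

[TW2] C. A. Tracy and H. Widom, On the limit of some Toeplitz-like determinants, *SIAM J. Matrix Anal. Appl.* 23 (2002); arXiv:math/0107118.
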